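# The Federer–Fleming theorem for the isoperimetric spectrum, without the co-area formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daneshgar, Hajiabolhassan and Javadi proved that the $n$th mean isoperimetric constant of a finite Markov chain equals two $L^1$ variational quantities. We prove both equalities with one perturbation: adding a constant to a function on a set that contains its support. The supports of a minimizing family are already optimal sets, so no co-area formula, choice of threshold or induction is needed. The proof also shows exactly when the second infimum is attained. We then derive the generalized Cheeger inequalities of the same paper, with their original constants.

## 1. The theorem

Let $K$ be a Markov kernel on a finite set $V$, with a stationary distribution $\pi$ that is positive everywhere. We assume neither reversibility nor irreducibility. Put $\phi(u,v)=\pi(u)K(u,v)$. For nonempty $S\subseteq V$ and $f:V\to\mathbb R$, define

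$$
\partial S=\sum_{u\in S,\ v\notin S}\phi(u,v),\qquad
\Phi(S)=\frac{\partial S}{\pi(S)},\qquad
D(f)=\sum_{u,v}\phi(u,v)\,\bigl(f(u)-f(v)\bigr)^+ .
$$

Fix $1\le n\le |V|$. A *subpartition* is an $n$-tuple of pairwise disjoint nonempty subsets of $V$. The $n$th mean isoperimetric constant is

$$
\iota_n=\min_{\text{subpartitions }(S_i)}\ \frac1n\sum_{i=1}^n\Phi(S_i).
$$

A *density* is a function $f\ge0$ with $\sum_u\pi(u)f(u)=1$. Let $\mathcal O_n$ be the set of $n$-tuples of densities with pairwise disjoint supports. Nonnegative functions are orthogonal exactly when their supports are disjoint, so these are the "positive orthonormal" families of [1]. Let $\widetilde{\mathcal O}_n\subseteq\mathcal O_n$ consist of the tuples whose supports partition $V$. Define

$$
\gamma_n=\inf_{(f_i)\in\mathcal O_n}\frac1n\sum_{i=1}^n D(f_i),
\qquad
\tilde\gamma_n=\inf_{(f_i)\in\widetilde{\mathcal O}_n}\frac1n\sum_{i=1}^n D(f_i).
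$$

The central result of [1], which justifies its definition of $\iota_n$, is the following Federer–Fleming-type theorem.

**Theorem 1** ([1, Theorem 1]). $\ \iota_n=\gamma_n=\tilde\gamma_n$.

## 2. Previous proofs and what is new

The substantial inequality is $\iota_n\le\gamma_n$. In [1] it follows from a rounding lemma: the support of any density $f$ contains a set $S$ with $\Phi(S)\le D(f)$. That lemma is proved by induction on the number of values of $f$, with a Lagrange multiplier argument in the inductive step. A separate perturbation then gives $\gamma_n=\tilde\gamma_n$.

The simplest earlier route I know proves the rounding lemma by the classical level-set method. One establishes the co-area and layer-cake formulas

$$
D(f)=\int_0^\infty\partial\{f>s\}\,ds,
\qquad
1=\int_0^\infty\pi\{f>s\}\,ds,
$$

and compares the integrands to find a good threshold. See, for example, the proof of Proposition 1.1 in Hua and Wang [2]. Friedman and Tillich [3] treat Federer–Fleming theorems on graphs, and Caroccia and Littig [4] treat a continuous $n$-set analogue. The integrals can be replaced by finite sums over the chain of level sets, as in the Lovász extension [5].

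**What is new here is that the rounding step can be deleted.** The perturbation used in [1] for the easy equality also proves the hard inequality, once it is applied to a minimizer and allowed to have either sign.

| Ingredient | Original proof | Co-area proof | This proof |
|---|---|---|---|
| Indicators as test functions | yes | yes | yes |
| Perturbation by a constant | yes | yes | yes |
| Existence of a minimizer | yes | no | yes |
| Decomposition by the values of $f$ | yes | yes | no |
| Co-area and layer-cake formulas | no | yes | no |
| Averaging over thresholds | no | yes | no |
| Induction and Lagrange multipliers | yes | no | no |

The co-area proof is already short, so the gain is mainly in the number of ingredients. The only outside fact used in Section 3 is that a continuous function on a nonempty compact set has a minimum. The proof also gives the attainment criterion in Corollary 2(a), which is not in [1].

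Shifting a function by a constant on a set is itself a familiar device, for instance in total variation denoising [6, Appendix A.1.2]. Chang, Shao and Zhang [7] proved a related fact from the set-valued eigenvalue equation of the graph 1-Laplacian: indicators of nodal domains of an eigenvector are again eigenvectors. My claim concerns the resulting proof of Theorem 1, which I have not seen elsewhere.

## 3. Proof of Theorem 1

Let $f$ be a density vanishing outside $S$. Let $t$ be a real number such that $f+t\mathbf 1_S$ is nonnegative and not identically zero. Adding $t\mathbf 1_S$ changes $(f(u)-f(v))^+$ by $t$ if $u\in S$ and $v\notin S$, and leaves it unchanged otherwise. Hence the density

$$
f^t=\frac{f+t\mathbf 1_S}{1+t\pi(S)}
\qquad\text{satisfies}\qquad
D(f^t)=\frac{D(f)+t\,\partial S}{1+t\pi(S)}. \tag{1}
$$

The denominator is the total mass of $f+t\mathbf 1_S$, so it is positive.

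**Step 1: $\gamma_n\le\iota_n$.** For any subpartition $(S_i)$, the densities $f_i=\mathbf 1_{S_i}/\pi(S_i)$ have disjoint supports and satisfy $D(f_i)=\Phi(S_i)$.

**Step 2: $\iota_n\le\gamma_n$.** The set $\mathcal O_n$ is nonempty and bounded. It is closed because disjointness of supports means $f_if_j=0$ for $i\ne j$. So $\gamma_n$ is attained at some $(f_1,\dots,f_n)$.

Apply (1) to $f_i$, with $S=S_i=\operatorname{supp}f_i$. For small $|t|$ the support is unchanged, so minimality gives $D(f_i^t)\ge D(f_i)$. That is,

$$
t\,\partial S_i\ \ge\ t\,\pi(S_i)\,D(f_i).
$$

Since $t$ can have either sign, $D(f_i)=\Phi(S_i)$. Therefore $\gamma_n=\frac1n\sum_i\Phi(S_i)\ge\iota_n$.

**Step 3: $\tilde\gamma_n=\gamma_n$.** Given any $(f_i)\in\mathcal O_n$, apply (1) to $f_n$ with $S=V\setminus\bigcup_{i<n}\operatorname{supp}f_i$. For $t>0$ the tuple $(f_1,\dots,f_{n-1},f_n^t)$ lies in $\widetilde{\mathcal O}_n$. Letting $t\downarrow0$ gives $\tilde\gamma_n\le\gamma_n$. The reverse inequality holds because $\widetilde{\mathcal O}_n\subseteq\mathcal O_n$. ∎

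This completes the proof of the main theorem. The remaining sections give consequences.

## 4. Attainment and the max version

Following [1], call the chain *$n$-geometric* if $\iota_n$ is attained by a partition of $V$. Also put

$$
\varsigma_n=\min_{\text{subpartitions }(S_i)}\ \max_i\Phi(S_i).
$$

**Corollary 2.**

(a) The infimum $\tilde\gamma_n$ is attained if and only if the chain is $n$-geometric.

(b) The support of every density $g$ contains a nonempty set $S$ with $\Phi(S)\le D(g)$.

(c) $\displaystyle\varsigma_n=\min_{\mathcal O_n}\max_iD(f_i)=\inf_{\widetilde{\mathcal O}_n}\max_iD(f_i)$.

*Proof.* (a) A tuple attaining $\tilde\gamma_n$ also attains $\gamma_n$. By Step 2 its supports, which partition $V$, attain $\iota_n$. Conversely, the normalized indicators of a partition attaining $\iota_n$ attain $\tilde\gamma_n$.

(b) Let $f$ minimize $D$ on the compact set of densities vanishing outside $\operatorname{supp}g$. The argument of Step 2 gives $\Phi(\operatorname{supp}f)=D(f)\le D(g)$.

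(c) Applying (b) to each member of a tuple in $\mathcal O_n$ gives $\varsigma_n\le\max_iD(f_i)$. Steps 1 and 3 work unchanged with the maximum in place of the mean. ∎

Part (b) is the rounding lemma of [1], now obtained as a by-product.

## 5. The generalized Cheeger inequalities

For completeness we prove the other four theorems of [1]. The techniques in this section are classical.

Write $\langle f,g\rangle=\sum_u\pi(u)f(u)g(u)$ and

$$
\overline K(u,v)=\frac{\phi(u,v)+\phi(v,u)}{2\pi(u)},\qquad \Delta=I-\overline K.
$$

The operator $\Delta$ is self-adjoint. By stationarity, $\phi$ is a probability measure on $V\times V$ with both marginals equal to $\pi$. Consequently

$$
\langle f,\Delta f\rangle=\frac12\sum_{u,v}\phi(u,v)\bigl(f(u)-f(v)\bigr)^2,
\qquad
\langle\mathbf 1_S,\Delta\mathbf 1_S\rangle=\partial S. \tag{2}
$$

Let $0=\lambda_1\le\dots\le\lambda_{|V|}$ be the eigenvalues of $\Delta$, with orthonormal eigenfunctions $\psi_j$. Put $\overline\lambda_n=\frac1n\sum_{j\le n}\lambda_j$.

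Call $Q\subseteq V$ a *$\zeta$-part* if there is a function $f$ such that:

- $\Delta f\le\zeta f$ on $Q$;
- $f\ge0$ on $Q$, and $f$ is not identically zero on $Q$;
- $f(u)f(v)\le0$ whenever $u\in Q$, $v\notin Q$ and $\overline K(u,v)>0$.

A "compatible transverse set of functions" in the sense of [1] supplies pairwise disjoint $\zeta_i$-parts $Q_i$. In the nonpositive, deficient case of that definition, replace $f_i$ by $-f_i$.

**Theorem 3.** We always have

$$
\overline\lambda_n\le\iota_n,\qquad \lambda_n/2\le\varsigma_n.
$$

If $Q_1,\dots,Q_n$ are pairwise disjoint and each $Q_i$ is a $\zeta_i$-part, then

$$
\iota_n\le\frac1n\sum_i\sqrt{2\zeta_i}\le\sqrt{\frac2n\sum_i\zeta_i},
\qquad
\varsigma_n\le\sqrt{2\max_i\zeta_i}.
$$

This contains Theorems 2 and 3 of [1]. Theorem 4 of [1] is the case $\zeta_i=\lambda_{i+1}$, where $\sum_i\zeta_i=(n+1)\overline\lambda_{n+1}$. Theorem 5 of [1] is the case in which every $\zeta_i$ equals $\lambda_n$.

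*Proof of the upper bounds.* Let $f$ witness that $Q$ is a $\zeta$-part. Put $g=f\mathbf 1_Q$, and scale $f$ by a positive constant so that $g^2$ is a density.

If $g(u)>0$, then $g(v)\ge f(v)$ for every $v$ with $\overline K(u,v)>0$. At such $u$,

$$
\overline Kg(u)\ge\overline Kf(u)\ge(1-\zeta)g(u).
$$

Multiplying by $\pi(u)g(u)$ and summing gives $\rho:=\langle g,\overline Kg\rangle\ge1-\zeta$.

Now draw $(u,v)$ from $\phi$ and set $X=g(u)$, $Y=g(v)$. Then

$$
\mathbb EX^2=\mathbb EY^2=1,\qquad \mathbb EXY=\rho,\qquad \mathbb E(X^2-Y^2)^+=D(g^2).
$$

Since $X,Y\ge0$, we have

$$
\min(X,Y)^2=X^2-(X^2-Y^2)^+,\qquad \max(X,Y)^2=Y^2+(X^2-Y^2)^+.
$$

Cauchy–Schwarz applied to $XY=\min(X,Y)\max(X,Y)$ therefore gives

$$
\rho^2\le\bigl(1-D(g^2)\bigr)\bigl(1+D(g^2)\bigr).
$$

Hence

$$
D(g^2)^2\le1-\rho^2\le2(1-\rho)\le2\zeta. \tag{3}
$$

Doing this for each $Q_i$ yields $(g_1^2,\dots,g_n^2)\in\mathcal O_n$ with $D(g_i^2)\le\sqrt{2\zeta_i}$. The upper bounds follow from Theorem 1, Corollary 2(c) and concavity of the square root.

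*Proof of the lower bounds.* Let $(S_i)$ be any subpartition. The functions $e_i=\mathbf 1_{S_i}/\sqrt{\pi(S_i)}$ are orthonormal. By Bessel's inequality and Parseval's identity, the numbers $w_j=\sum_i\langle e_i,\psi_j\rangle^2$ lie in $[0,1]$ and sum to $n$. Using (2),

$$
\sum_i\Phi(S_i)=\sum_i\langle e_i,\Delta e_i\rangle
=n\lambda_n+\sum_jw_j(\lambda_j-\lambda_n)
\ge n\lambda_n+\sum_{j\le n}(\lambda_j-\lambda_n)
=n\overline\lambda_n.
$$

Next choose a nonzero $h=\sum_ic_i\mathbf 1_{S_i}$ orthogonal to $\psi_1,\dots,\psi_{n-1}$. This is possible because there are $n$ coefficients and $n-1$ linear conditions. Any two vertices meet at most two of the sets $S_i$, so

$$
\bigl(h(u)-h(v)\bigr)^2\le2\sum_ic_i^2\bigl(\mathbf 1_{S_i}(u)-\mathbf 1_{S_i}(v)\bigr)^2.
$$

By (2),

$$
\lambda_n\langle h,h\rangle\le\langle h,\Delta h\rangle
\le2\sum_ic_i^2\,\partial S_i
\le2\max_i\Phi(S_i)\,\langle h,h\rangle.
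$$

Minimizing over subpartitions gives both lower bounds. ∎

**Credits and scope.** The lower bounds use the standard Ky Fan and Courant–Fischer arguments, as in [1]. The factorization into a minimum and a maximum comes from the usual proof of Le Cam's inequality between total variation and Hellinger distance [8, Lemma 2.3]. The form of Cheeger's inequality corresponding to the first bound in (3) is known; see [9].

Upper bounds without any sign hypothesis are a separate, later development. Lee, Oveis Gharan and Trevisan [10] proved $\varsigma_n=O(n^2)\sqrt{\lambda_n}$, and a recent preprint of Li [11] gives $\varsigma_n=O\bigl(\sqrt{\lambda_n\log(n+1)}\bigr)$. Those results are neither used nor reproved here.
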